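\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Pro}{\mathbf{P}}
\newcommand{\sh}[1]{\mathcal{#1}}
\newcommand{\Hilb}{\mathrm{Hilb}_2}
\newcommand{\kP}{\mathrm{P}}
\newcommand{\kR}{\mathrm{R}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}

\title{Stable limits of symmetric squares and their moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The stable limits of symmetric squares of curves of genus $g\ge3$ are read off
from one nef divisor on the relative Hilbert scheme. For $g\ge5$, the
corresponding component of the moduli space of stable surfaces is shown to be
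isomorphic to $\overline M_g$. Van Opstall stated this isomorphism for all
$g\ge3$; it fails for $g=3$ and $g=4$.
\end{abstract}

\section{Introduction}

Take a family of smooth complex curves of genus $g\ge3$ over a punctured disk,
with stable limit $C$. The symmetric squares of its fibers are of general
type, so they have a limit $S(C)$ in the moduli space of stable surfaces. Van
Opstall \cite{vO} described this limit through the canonical model of the
relative Hilbert scheme of two points. He obtained a morphism $\phi$ from
$\overline M_g$ onto a component of that moduli space, and stated that $\phi$
is an isomorphism for every $g\ge3$ (Theorem 5.6; we refer throughout to the
arXiv version).

That statement cannot be proved in its full range, because $\phi$ contracts a
curve when $g=3$ or $4$ (Examples \ref{ex3} and \ref{ex4}). We prove it in all
remaining genera, and at the level of stacks (Theorem \ref{main}). We also
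describe $S(C)$, with all its components and gluings, for every stable curve
of genus $g\ge3$.

The simplification comes from writing the canonical class in terms of theta
divisors and fibers. Two formulas then show that it becomes nef after one
divisor is subtracted, and they list the curves of degree zero. No flip, no
genus-by-genus Nakai--Moishezon argument and no general existence theorem for
canonical models is needed. The curve is recovered from $S(C)$ without the
theorems of Torelli and Martens: one recognizes a small part of $C$, and
crosses double curves to find the rest. This last step still has two cases,
and it is longer than its counterpart in \cite{vO}. The argument there
addresses only injectivity, and it assumes that $S(C)$ determines the special
fiber of a minimal model, which fails in our examples.

The use of the Hilbert scheme is taken from \cite{vO}, where it is credited to
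Hassett. So are the contraction attached to an elliptic tail and the surface
in Example \ref{ex3}. The local coordinates are those of Ran \cite[\S2]{Ran},
and the canonical class of a symmetric product is due to Macdonald \cite{Mac}.
Lemma \ref{web} uses Lie's idea of comparing two presentations of a
translation surface; see \cite{Lit}. For the recovery of a smooth curve from a
symmetric product see \cite{Mar,Fak}, and for the analogous moduli problem for
products see \cite{vO2,BHPS}.

\section{Stable surfaces and their moduli}

A \emph{stable surface} is a connected projective surface with semi-log
canonical (slc) singularities and ample canonical class. Its automorphism
group is finite. It is determined by its normalization, the conductor and the
gluing involution \cite[Proposition 5.3]{Ko13}. Stable surfaces form a
separated Deligne--Mumford stack $\sh M$. A flat projective family $X\to B$ of
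stable surfaces over a smooth base, with $K_{X/B}$ $\mathbf Q$-Cartier, gives
a morphism $B\to\sh M$ \cite{Ko23}. We use three further results.

\begin{enumerate}
\item \emph{Basepoint-freeness} \cite[Theorem 3.24]{KM}. Let $X$ have
canonical singularities and be projective over $B$. Let $D$ be
$\mathbf Q$-Cartier and nef over $B$, with $aD-K_X$ nef and big over $B$ for
some $a>0$. Then $D$ is semiample over $B$.
\item \emph{Adjunction} (\cite[Chapter 4]{Ko23}, \cite[Lemma 2.14]{Xu}). Let
$X\to B$ be flat, with $B$ smooth, and let $t_1,\dots,t_r$ be coordinates at
$b$. If $(X,\sum\mathrm{div}\,t_i)$ is log canonical, then $X_b$ is slc.
\item \emph{Deformations} \cite{Kem,Fan}. Every small deformation of the
symmetric square of a smooth nonhyperelliptic curve of genus $g\ge3$ is
induced by a deformation of the curve.
\end{enumerate}

\section{Hilbert schemes of nodal curves}

Let $C$ be a connected nodal curve, with components $C_i$ and normalizations
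$\tilde C_i$. A \emph{branch} is a point $p$ of some $\tilde C_i$ lying over a
node, and $\bar p$ is the other branch of that node. A connected subcurve has
\emph{type} $(a,n)$ if it has arithmetic genus $a$ and meets the rest of $C$
in $n$ points. Let $(a_i,n_i)$ be the type of $C_i$, and let $d_i=2a_i-2+n_i$
be the degree of $\omega_C$ on it.

\begin{definition}
A subcurve of a stable curve is a \emph{tripod}, a \emph{tail}, a
\emph{bridge} or a \emph{genus two tail} if its type is $(0,3)$, $(1,1)$,
$(1,2)$ or $(2,1)$, respectively. A component is \emph{large} if $d_i\ge2$,
that is, if it is neither a tripod nor a tail.
\end{definition}

A bridge has degree two. So it is irreducible, or a tripod with a tail
attached, or a pair of tripods meeting twice, which we call \emph{twins}.

Let $\sh C\to B$ be a versal deformation of $C$, and put
$\sh H=\Hilb(\sh C/B)$ and $H=\Hilb(C)$. At a reduced subscheme, $\sh H$ is
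locally $\sh C\times_B\sh C$. At a doubled smooth point it is smooth over $B$.
Near a node $uv=t$, the subschemes on which $1,u$ is a basis have ideals
\[
\bigl(u^2-\alpha u+\beta,\ v-\gamma(\alpha-u)\bigr),\qquad \beta\gamma=t,
\]
and there is a second chart with $u$ and $v$ exchanged. Thus $\sh H$ is
smooth, suitable coordinates on $B$ cut out a normal crossings divisor, and
$H$ is Gorenstein and slc. In this chart of $H$, the locus $\gamma=0$ is the
symmetric square of the $u$-axis. The locus $\beta=0$ parameterizes the pairs
$(\alpha,0)$, $(0,\alpha\gamma)$, so it is a chart of the blown-up product of
the two axes.

The normalization of $H$ therefore has one component $H_{ij}$ for each
unordered pair of indices. It is $\tilde C_i\times\tilde C_j$, or
$\tilde C_i^{(2)}$ if $i=j$, blown up at the points $p+\bar p$ lying on it.
Exceptional curves are denoted by $e$. For $p\in\tilde C_i$, let
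$p+C_j\subset H_{ij}$ be the strict transform of $\{p+y:y\in\tilde C_j\}$. The
conductor consists of these curves with $p$ a branch, and $p+C_j$ is glued to
$\bar p+C_j$.

Put $K=K_{\sh H/B}$. Its pullback to $H_{ij}$ is the canonical class plus the
conductor. For $i\ne j$, let $F$ and $G$ be the classes of the fibers over
$\tilde C_i$ and $\tilde C_j$. Then
\begin{equation}\label{prod}
K\equiv d_iF+d_jG-\sum e\qquad\text{on }H_{ij}.
\end{equation}
On $H_{ii}$, let $X$ be the class of $x+C_i$ for general $x$, and let $\theta$
be the pullback of the theta class of the Jacobian. If $\tilde C_i$ has genus
$h$, the canonical class of $\tilde C_i^{(2)}$ is numerically $\theta+(h-3)X$
\cite{Mac}. Hence
\begin{equation}\label{sym}
K\equiv N+(a_i+n_i-3)X\qquad\text{on }H_{ii},\qquad N:=\theta+\sum(X-e).
\end{equation}

\section{Stability}

\subsection{A nef divisor}

\begin{lemma}\label{N}
The class $N$ is nef, and it is zero if $a_i=0$. If $a_i>0$, the curves of
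$N$-degree zero are the pencils of degree two on $\tilde C_i$ which contain
all the blown-up divisors $p+\bar p$. They form a ruling if $a_i=1$, and there
is exactly one if $a_i=2$.
\end{lemma}

\begin{proof}
Each $X-e$ is the class of an irreducible curve of square zero, $\theta$ is
nef, and $N\cdot e=1$. If $h>0$, the nonexceptional curves of $\theta$-degree
zero are the complete pencils. They have $X$-degree one, so they have degree
zero on $X-e$ exactly when they pass through the blown-up point. If $h=0$,
then $|X-e|$ consists of the lines through a point of $\Pro^2$.
\end{proof}

Now let $C$ be stable of genus $g\ge3$. Let $\sh E\subset\sh H$ be the divisor
of subschemes contained in a tail, and put
\[
L=K-\sh E.
\]
Suppose that a tail $C_i$ is attached to $C_j$. The corresponding part of
$\sh E$ is the component $\gamma=0$ of $\mathrm{div}\,t$. It restricts to $-X$
on $H_{ii}$ and to $G-e$ on $H_{ij}$, and it misses the other components. So
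\begin{equation}\label{tail}
L\equiv N\quad\text{on }H_{ii},\qquad
L\equiv F+(d_j-1)G\quad\text{on }H_{ij}.
\end{equation}
Call a curve \emph{null} if its $L$-degree is zero. Call $H_{ij}$
\emph{collapsed} if $C_i\cup C_j$ is a tripod, a tail or a bridge.

\begin{proposition}\label{nef}
The divisor $L$ is nef. It is numerically trivial on the collapsed component
of a tripod. On the other collapsed components, the null curves are the
components of the fibers of a ruling. On the remaining $H_{ij}$ they are:
\begin{enumerate}
\item[(a)] the curve $e$ over the node attaching a tail;
\item[(b)] the curves $\bar p+R$, where $p$ is a branch of a tripod $R$;
\item[(c)] one curve, if $C_i\cup C_j$ is a genus two tail which is
irreducible or consists of two rational curves meeting three times;
\item[(d)] one curve, if $g=3$ and $C=C_i\cup C_j$ is a finite double cover of
$\Pro^1$.
\end{enumerate}
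\end{proposition}

\begin{proof}
We have $a_i+n_i\ge3$ unless $C_i$ is a tail, and $X$ is the pullback of an
ample class. So (\ref{sym}), (\ref{tail}) and Lemma \ref{N} settle all
$H_{ii}$, and also $H_{ij}$ for a tail and its neighbor.

In the other cases $L$ is given by (\ref{prod}), with $m=\#(C_i\cap C_j)$
exceptional curves. The null curves in fibers of the projections are those in
(b). For any curve $\Gamma$ not in a fiber, put
$\mu=\min(F\cdot\Gamma,G\cdot\Gamma)>0$. Intersecting with $F-e$ and $G-e$
gives $e\cdot\Gamma\le\mu$, so
\[
L\cdot\Gamma\ge(d_i+d_j-m)\mu.
\]
Since $d_i,d_j\ge\max(1,m-2)$ and $g\ge3$, the coefficient is positive unless,
up to order, $(d_i,d_j,m)$ is $(1,1,2)$, $(1,2,3)$ or $(2,2,4)$. In these
cases it is zero and both curves are smooth and rational. A null $\Gamma$ then
has degree $\mu$ on $F$, $G$ and every $e$. So it belongs to the basepoint-free
pencil $|F+G-e_1-e_2|$ and passes through all $m$ points. This gives the
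ruling for twins, and the reducible cases of (c) and (d).
\end{proof}

\subsection{Main theorems on stability}

\begin{theorem}\label{model}
There is a birational morphism $\pi:\sh H\to\sh S$ over $B$, with $\sh S$
normal and $\pi^*K_{\sh S/B}=L$, which contracts exactly the null curves. The
morphism $\sh S\to B$ is a family of stable surfaces. Its fiber $S(C)$ is the
stable limit of the symmetric squares in every smoothing of $C$.
\end{theorem}

\begin{proof}
The bundle $\omega\boxtimes\omega$ descends to a relatively ample class on the
fibered symmetric square. Let $\Lambda$ be its pullback to $\sh H$. It is nef
and big over $B$, and positive on all curves in fibers except the $e$. On a
curve not contained in $\sh E$ the degree of $K$ is at least that of $L$, and
$K\cdot e=1$, so $K+\Lambda$ is positive. On $H_{ii}$ for a tail,
$K+\Lambda\equiv N$. By basepoint-freeness, $K+\Lambda$ defines a morphism
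$\sigma:\sh H\to\sh H_1$ contracting exactly the rulings of $\sh E$.

The divisor $L$ is numerically trivial over $\sh H_1$, and $L-K$ is ample over
$\sh H_1$. By the same theorem $L$ is a pullback, necessarily of
$\sigma_*L=K_{\sh H_1/B}$. So $\sh H_1$ has canonical singularities, and its
canonical class is nef and big over $B$. A third application gives $\sh S$.

The variety $\sh S$ has canonical singularities, hence is Cohen--Macaulay. Its
fibers have dimension at most two, so it is flat over $B$. Let $D$ be the
divisor of the product of the coordinates on $B$. The crepant pullback of
$(\sh S,D)$ is $(\sh H,D-\sh E)$, and $D$ has normal crossings on $\sh H$. By
adjunction the fibers are slc. The last assertion follows by base change,
since $\sh M$ is separated.
\end{proof}

\begin{theorem}
Let $C$ be a connected nodal curve. Then $\Hilb(C)$ is stable if and only if
each component has $a_i+n_i\ge4$ or type $(3,0)$, and $C$ is not a genus three
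double cover of $\Pro^1$.
\end{theorem}

\begin{proof}
If $a_i+n_i\le3$ and $a_i\le2$, then (\ref{sym}) and Lemma \ref{N} give a
curve of nonpositive $K$-degree. Otherwise $C$ is stable of genus at least
three and has no tails. Then $K=L$ is semiample, and the only possible null
curve is (d).
\end{proof}

\begin{remark}
For $g\ge4$ and smooth components this is \cite[Theorem 4.4]{vO}. That theorem
counts a self-node twice, whereas it should count once. For instance, a
one-nodal rational bridge passes the test given there, but its $H_{ii}$ is
collapsed.
\end{remark}

\subsection{The stable limit}\label{limit}

In case (d), $S(C)$ is obtained from $H$ by contracting a $(-2)$-curve in the
smooth locus. We exclude this case from now on. The curves (a)--(c) on a
noncollapsed $H_{ij}$ are disjoint $(-1)$-curves. Contracting them gives a
smooth surface $T_{ij}$, which we call a \emph{sheet}. The sheets are the
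components of the normalization of $S(C)$. We call the components of the
conductor \emph{edges}, and their intersection points \emph{corners}. The
fibers of $\pi$ are connected unions of null curves, so the gluing is as
follows.

\begin{enumerate}
\item If $p+C_j$ and $\bar p+C_j$ both lie on noncollapsed components, they
are edges, glued as in $H$.
\item Let a bridge $Y$ be attached at branches $p,q$ of the rest of $C$.
Exactly one component of $p+Y$ and one of $q+Y$ is not null. In $H$ they are
sections of the ruling attached to $Y$. They are edges, glued along this
ruling.
\item If a tail $E$ is attached at the branch $p$ of its neighbor, then $p+E$
is not an edge.
\end{enumerate}

The sheets are listed below. Edges not shown have square $0$.

\begin{center}\small
\begin{tabular}{l|l|l|l}
kind & $C_i$ and $C_j$ & surface & squares of edges\\ \hline
$\kP_0$ & disjoint, or one is a tail & $\tilde C_i\times\tilde C_j$ & \\
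$\kP_m$ & large, meeting $m\ge1$ times & $H_{ij}$ & $-1$ ($2m$ times)\\
$\kR_1$ & large and tripod, meeting once & $\Pro^1$-bundle & $-1,1,1$\\
$\kR_2$ & the same, twice & $\Pro^1$-bundle & $0,0,2$\\
$\kR_3$ & the same, three times, not (c) & $\Pro^1$-bundle & $1,1,1$\\
plane & tripods meeting once, or reducible (c) & $\Pro^2$ & $1,1,1,1$\\
$\Sigma$ & $i=j$, not (c) & $H_{ii}$ & $1$ ($n_i$ times)\\
$\Sigma$ & $i=j$, case (c) & $H_{ii}$ blown down & $2$
\end{tabular}
\end{center}

In kind $\kR$, the base is the normalization of the large component. The three
edges shown are the sections given by the branches of the tripod, and the
other edges are fibers. Two of the sections meet over a point exactly when
that point forms a node with the third branch. In kind $\Sigma$, the edges of
square $0$ come from self-nodes and are glued to one another.

\section{Global moduli results}

Let $M_{g^{(2)}}$ be the reduced irreducible component of the coarse space of
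$\sh M$ which contains the symmetric square of a general curve of genus $g$.

\begin{theorem}
For $g\ge3$, the assignment $C\mapsto S(C)$ is a morphism
$\Phi:\overline{\sh M}_g\to\sh M$. It induces a surjection
$\phi:\overline M_g\to M_{g^{(2)}}$.
\end{theorem}

\begin{proof}
The family $\sh S$ is the relative Proj of the section ring of $L$, so it
descends from \'etale charts. The image of $\phi$ is closed and irreducible,
and it contains an open set by the theorem on deformations.
\end{proof}

\begin{example}\label{ex3}
Let $g=3$. Attach an elliptic curve $(E,q)$ to a smooth genus two curve $Q$ at
a point $p$. The sheets are $Q\times E$, with edge $Q\times\{q\}$, and
$\mathrm{Pic}^2(Q)$. They are glued by $y\mapsto[p+y]$. Translation by
$[p'-p]$ identifies the gluing data for $p$ and $p'$. So $\phi$ contracts the
curve obtained by varying $p$.
\end{example}

\begin{example}\label{ex4}
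Let $g=4$. Attach four fixed elliptic curves $E_i$ to $Q=\Pro^1$ at points
$p_1,\dots,p_4$. The sheets are $Q^{(2)}=\Pro^2$ with four general lines, the
products $E_i\times E_j$, and the products $Q\times E_i$. The edges of
$Q\times E_i$ are $\bar p_i+Q$ and the \emph{three} curves $p_j+E_i$ with
$j\ne i$. None of these pairs depends on the cross-ratio of the $p_i$. Each
gluing is the identity of some $E_i$, or the unique isomorphism of rational
curves matching three corners. So $\phi$ contracts the curve obtained by
varying the cross-ratio.
\end{example}

From now on $g\ge5$. We fix an isomorphism $\psi:S(C)\to S(C')$ and show that
it comes from an isomorphism of curves. Primes refer to $C'$, and isomorphisms
of sheets are understood to match edges with edges.

\begin{lemma}\label{product}
An isomorphism between sheets of kinds $\kP$ or $\kR$ preserves the kind. It
is induced by a product of isomorphisms of the factors, with one possible
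exception: in kind $\kR_2$ the sheets may be $\Pro^1\times\Pro^1$, and the two
sections of square $0$ may be exchanged with the fiber edges.
\end{lemma}

\begin{proof}
The squares of the edges determine the kind. In kind $\kR$ the ruling is
unique unless the surface is $\Pro^1\times\Pro^1$, which forces $\kR_2$. A map
respecting the ruling and the three sections is a product.

In kind $\kP$ it suffices to recover the span of $F$ and $G$, since they
generate its two isotropic lines. For $m=0$ it is spanned by $L$ and the
edges. For $m>0$ the $(-1)$-edges form two families, with sums
$F^*=mF-\sum e$ and $G^*=mG-\sum e$. The classes $F^*-G^*$ and $L-F^*$ span,
because $d_i+d_j>m$. The division into two families is forced if $m=1$. It is
also forced if $m\ge3$, as the incidence graph of these edges is connected and
bipartite. If $m=2$, an edge of square $0$ meets exactly one family. If there
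is no such edge, both factors are irrational and the two curves $e$ are the
only rational curves. Then $F$ and $G$ are the isotropic sums of an edge and a
curve $e$.
\end{proof}

\begin{lemma}\label{rigid}
An automorphism of a sheet which fixes pointwise an edge $\ell$ with
$\ell^2>0$ is the identity.
\end{lemma}

\begin{proof}
At most one edge misses $\ell$, so every edge is preserved. For a plane, and
for kind $\Sigma$ with $h=0$ and $\ell^2=1$, the automorphism descends to
$\Pro^2$ and preserves four general lines. For kind $\Sigma$ with $h\ge2$, it
acts trivially on the Albanese variety, which $\ell$ generates, and the
Albanese map is birational onto its image. The remaining cases are kind $\kR$,
kind $\Sigma$ with $h=1$, and kind $\Sigma$ with $h=0$ and $\ell^2=2$, where
the sheet is $\Pro^1\times\Pro^1$. Each has an invariant ruling with $\ell$
and two more edges as sections. So a general fiber is preserved and has three
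fixed points.
\end{proof}

We say that $\psi$ is \emph{given by $f$} on a sheet if
$\psi(x+y)=f(x)+f(y)$ at its general points. A \emph{root} is a connected
subcurve, not a tail, which contains both components or neither of every
reducible bridge. The next lemma reduces the problem to the neighbors of one
root.

\begin{lemma}\label{extend}
Let $f:Y\to Y'$ be an isomorphism of roots which preserves branches. Suppose
that $f$ is also defined on each $\tilde C_j$ adjacent to $Y$, as an
isomorphism onto a normalized component of $C'$, and that
$f(\bar p)=\overline{f(p)}$ for all branches $p$ of $Y$. Suppose that $\psi$
is given by $f$ on all sheets $T_{ij}$ with $C_i$ in $Y$ and $C_j$ in or
adjacent to $Y$. Then $f$ extends to an isomorphism $C\to C'$ inducing $\psi$.
\end{lemma}

\begin{proof}
Assume that $f$ is defined on $C_j\not\subset Y$ and gives $\psi$ on $T_{ij}$
for all $C_i\subset Y$. Taking $C_i$ not a tail shows that $f$ preserves the
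branches of $C_j$. Let $p$ be one, with $\bar p$ on $C_k\not\subset Y$. Since
$\psi$ is injective, so is $f$, and therefore $\overline{f(p)}$ is not on
$Y'$. By the first gluing rule, $\psi$ maps $\bar p+C_i$ to
$\overline{f(p)}+f(C_i)$ through $f$. If $f$ is not yet defined on $C_k$, then
$T_{ik}$ and its image have kind $\kP_0$, and Lemma \ref{product} defines it.
The result is independent of $i$, since these sheets are glued along copies of
$\tilde C_k$. In either case $f(\bar p)=\overline{f(p)}$. Continuing, we
obtain an injective local isomorphism $C\to C'$, hence an isomorphism.

We may now assume that $C=C'$ and that $f$ is the identity. Number the
components, those of $Y$ first, so that each $C_j\not\subset Y$ has a branch
$p_j$ with $\bar p_j$ on an earlier component. We show by induction on $j+k$
that $\psi$ is the identity on each sheet $T_{jk}$, where $j\le k$ and
$C_j\not\subset Y$.

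The curve $p_j+C_k$ is an edge. So is $p_k+C_j$, unless $C_j$ is a tripod
containing $\bar p_k$. Each of these edges is glued to an earlier sheet. This
is clear for the first gluing rule. For the second, the bridge lies outside
$Y$, and its other end is the one through which the numbering entered it. So
$\psi$ preserves $T_{jk}$ and fixes these edges pointwise. If $j=k$, or if the
second curve is not an edge, then the first has positive square and Lemma
\ref{rigid} applies. Otherwise the two edges meet transversally. An
automorphism of finite order fixing both is the identity.
\end{proof}

\begin{lemma}\label{web}
Let $Q$ be a component with $h^0(\omega_C|_Q)\ge4$. Then $\psi$ is given on
$T_{QQ}$ by an isomorphism of $Q$ onto a component of $C'$ which preserves
branches.
\end{lemma}

\begin{proof}
Here $a+n\ge5$, so $T_{QQ}=H_{QQ}$. By the table, its image $T'_{kl}$ does not
come from case (c). For $\eta\in H^0(\omega_C|_Q)$, the form $\eta(x)+\eta(y)$
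on $T_{QQ}$ has logarithmic poles along the edges only, since the residues
cancel along each $e$. Transported to $\tilde C'_k\times\tilde C'_l$, it has
logarithmic poles along fibers only. It is therefore a sum of forms pulled
back from the factors.

Let $w$ be the vector of local integrals of a basis of these $\eta$. In local
coordinates we get $w(x)+w(y)=w_1(x')+w_2(y')$. Applying
$\partial_{x'}\partial_{y'}$ gives
\[
x_{x'}x_{y'}\,\ddot w(x)+y_{x'}y_{y'}\,\ddot w(y)
+x_{x'y'}\,\dot w(x)+y_{x'y'}\,\dot w(y)=0.
\]
For general $x,y$ the divisor $2x+2y$ imposes four conditions on
$H^0(\omega_C|_Q)$, so the four vectors are independent. Thus
$x_{x'}x_{y'}=y_{x'}y_{y'}=0$. After ordering $k,l$ suitably, $\psi$ therefore
maps a general curve $x+Q$ to a curve $f(x)+C'_l$. Two curves of this family
pass through a general point. Hence $k=l$, and $\psi$ is given by the
birational map $f$. Branches correspond to edges, and self-nodes to disjoint
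pairs of edges, so $f$ preserves both.
\end{proof}

Call a large component \emph{special} if it is a bridge with both ends on one
tripod.

\begin{proposition}\label{large}
If $C$ has a large component $Q$ which is not special, then $\psi$ is induced
by an isomorphism $C\to C'$.
\end{proposition}

\begin{proof}
We first find an isomorphism $f:Q\to Q'$ which preserves branches, gives
$\psi$ on $T_{QQ}$ if this sheet exists, and has the following property.
\begin{itemize}
\item[$(*)$] For each branch $p$ of $Q$ with $\bar p$ off $Q$, the map $\psi$
sends $\bar p+Q$ to $\overline{f(p)}+Q'$ through $f$.
\end{itemize}
When $T_{QQ}$ exists, $(*)$ follows from the other conditions by gluing.

Suppose that the neighbors of $Q$ are $r$ tails and $s$ tripods meeting it
three times. Then $Q$ has type $(g-r-2s,\,r+3s)$. So
$h^0(\omega_C|_Q)\ge g-1\ge4$, and Lemma \ref{web} applies.

Otherwise some neighbor $C_k$ gives a sheet $T_{Qk}$ of kind $\kP_m$ with
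$m\ge1$, or $\kR_1$, or $\kR_2$. We claim that $\psi$ is a product on it. In
the first two cases the image has a $(-1)$-edge, and Lemma \ref{product}
applies. In the third, $Q$ is not a bridge, so the sections of square $0$ are
glued to another sheet, namely $T_{QQ}$. The image is thus not of kind
$\Sigma$, so it is a sheet $T'_{Q'R'}$ of kind $\kR_2$. If the exception in
Lemma \ref{product} occurred, both $\tilde Q$ and $\tilde Q'$ would be
rational with four branches, and $T_{QQ}$ would be $\Pro^2$. The two fiber
edges of $T'_{Q'R'}$ would be glued to this one plane. Some tripod would then
meet $Q'$ twice and $R'$ once, forcing $g=3$. This proves the claim.

Let $f:\tilde Q\to\tilde Q'$ be the first factor. By \S\ref{limit}, the
product preserves branches and the nodes joining $Q$ to $C_k$. Two other
branches $p,q$ of $Q$ form a node exactly when $p+C_k$ is glued to $q+C_k$. So
$f$ descends to an isomorphism $Q\to Q'$, and $(*)$ holds for the branches
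leading to $C_k$. If $Q$ is a bridge, the second gluing rule gives $(*)$ at
its other end. If not, $\psi$ and the map induced by $f$ agree on an edge of
$T_{QQ}$ of positive square. By Lemma \ref{rigid} they agree on $T_{QQ}$.

Now let $C_j$ be any neighbor of $Q$. If $T_{Qj}$ has kind $\kP$ or $\kR$,
then $\psi$ is a product on it with first factor $f$, by Lemma \ref{product}
and $(*)$, which excludes the exception. The second factor extends $f$ to
$\tilde C_j$. If $T_{Qj}$ is a plane, then $C_j$ is a tripod meeting $Q$ three
times, and likewise in $C'$. Define $f$ on it by $f(\bar p)=\overline{f(p)}$,
and use Lemma \ref{rigid}. Lemma \ref{extend} with $Y=Q$ finishes the proof.
\end{proof}

\begin{proposition}\label{small}
If all large components of $C$ and $C'$ are special, then $\psi$ is induced by
an isomorphism $C\to C'$.
\end{proposition}

\begin{proof}
Every sheet is now of kind $\kP_0$, a plane coming from two tripods, or of
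kind $\kR_2$. Label these by $0$, $1$ and $2$, the largest square of an edge.
The gluing carries a corner along each of its two edges to a corner. So the
corners form cycles, and $\psi$ preserves their cyclic words of labels.

Let $R$ be a tripod whose branches $p_1,p_2,p_3$ lead to $A_1,A_2,A_3$. The
conductor of $H_{RR}$ is a triangle. Across each side lies the null curve
$\bar p_i+R$. It contracts to a corner of $T_{RA_i}$, if this sheet exists,
and we call that corner a \emph{center}. Opposite each vertex lies
$\bar p_i+\bar p_j$. Thus $R$ determines a cycle on the sheets
\[
RA_1,\ A_1A_2,\ RA_2,\ A_2A_3,\ RA_3,\ A_3A_1,
\]
with collapsed terms omitted. The exception is that of twins $R,R^*$, with
outer neighbors $A,A^*$. The second gluing rule splices their cycles into
\[
RA,\ R^*A,\ RA^*,\ R^*A^*,\ RA^*,\ R^*A,
\]
again with collapsed terms omitted.

Any other cycle through a corner of a plane has length at most four. Indeed,
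such a corner is a point $p+q$ with $\bar p,\bar q$ not on a common tripod.
Four local components of $H$ meet there. Only the one at $\bar p+\bar q$ can
be collapsed, in which case its two neighbors are glued to each other.

If $R$ lies in no genus two tail, we get the following words, where $*$ is $0$
or $1$. We attach a root $Y$ to each case.
\begin{center}
\begin{tabular}{l|l|l}
neighbors of $R$ & word & $Y$\\ \hline
three distinct tripods & $1{*}1{*}1{*}$ & $R$\\
two distinct tripods and a tail $E$ & $1{*}100$ & $R\cup E$\\
a twin $R^*$ and another tripod & $100100$ & $R\cup R^*$
\end{tabular}
\end{center}
The first word is not $111111$, since four mutually adjacent tripods give
$g=3$.

A genus two tail is attached along a tripod, which carries two tails, an
irreducible bridge, a pair of twins, or a tripod with a tail. The word of the
attaching tripod is, respectively,
\[
1000,\qquad 10220,\qquad 10110,\qquad 10000.
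\]
The only further cycle of a tripod in a genus two tail is $111111$, for the
twins in the third case. None of these five words occurs in the table.

Some tripod $R$ of $C$ lies in no genus two tail. Otherwise every component
would lie in one, two of them would cover $C$, and $2g-2\le6$. By the lists
above, $\psi$ takes the cycle of $R$ to that of a tripod $R'$ in the same row
of the table. Each of the three words determines which corners are centers:
they are the displayed $1$'s. Every symmetry of the cycle which preserves the
centers and the displayed $0$'s is realized by renaming branches and twins. So
we may name the branches of $Y'$ in such a way that each edge of the cycle
goes to the edge of the same name.

The cycle passes through every sheet $T_{ij}$ with $C_i$ in $Y$ and $C_j$
adjacent to $Y$, and there is no sheet with both in $Y$. On each of these
sheets $\psi$ is a product. For kind $\kP_0$ this is Lemma \ref{product}. For
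a plane it holds because the two factors are the projections from the center
and from the opposite corner. The resulting maps on a tripod of $Y$ agree,
since each respects the names of two, hence all three, branches. The maps on
any other component agree, since the sheets concerned are glued along a copy
of its normalization. They respect the nodes on $Y$, so Lemma \ref{extend}
applies.
\end{proof}

\begin{lemma}\label{tangent}
A first-order deformation of $C$ which induces the trivial deformation of
$S(C)$ is trivial.
\end{lemma}

\begin{proof}
For fixed $i$, the $C_j$ with $H_{ij}$ collapsed have total degree at most
three. As $2g-2>6$, each node has an edge $p+C_j$ glued by the first rule.
Near a general point of it $\pi$ is an isomorphism, and $\sh S$ has equation
$uv=t$, where $t$ is the smoothing parameter of the node. So the deformation
is tangent to the smooth locus in $B$ where all nodes persist.

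Over that locus the sheets vary in smooth families. Outside finitely many
points of each fiber, they normalize a locally trivial family of normal
crossings surfaces. A trivialization lifts to this normalization and respects
the edges. It extends over the missing points, because $H^1$ of a vector
bundle on a smooth surface injects into $H^1$ of the complement of a finite
set. Thus each sheet deforms trivially together with its edges.

It remains to see that each $\tilde C_j$, marked by its branches, deforms
trivially. Tripods are rigid. Suppose that $C_j$ is a tail, or that it is
large and some other component is not a tail. Then there is a sheet $T_{jk}$
of kind $\kP$ or $\kR$ whose projection $\rho$ to $\tilde C_j$ has an edge or
a corner over every branch. (If one choice of $C_k$ gives a plane, take the
component across the fourth node of $C_j$.) Since $\rho_*\sh O=\sh O$, the
trivialization descends to the marked curve.

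Finally, suppose that all components other than $Q=C_j$ are tails. Then
$d_j\ge g-2\ge3$. Let $\delta$ be the divisor of branches, and let
$\xi\in H^1(T_{\tilde Q}(-\delta))$ be the class of the deformation. Vector
fields on $\tilde Q^{(2)}$ lift to $\tilde Q\times\tilde Q$ with at most a
simple pole on the diagonal. Restrict to $\{x\}\times\tilde Q$ for general
$x$, and take the second component. This shows that $\xi$ vanishes in
$H^1(T_{\tilde Q}(x-\delta))$. By duality, $\xi$ annihilates all sections of
$2K_{\tilde Q}+\delta$ vanishing at $x$. Since $d_j\ge3$, this bundle has at
least two independent sections, so these hyperplanes span as $x$ varies. Hence
$\xi=0$.
\end{proof}

\begin{theorem}\label{main}
For $g\ge5$, the morphism $\Phi$ is a closed immersion, and
$\phi:\overline M_g\to M_{g^{(2)}}$ is an isomorphism. For $g=3$ and $g=4$,
the morphism $\phi$ is not finite, and $M_{g^{(2)}}$ is not isomorphic to
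$\overline M_g$.
\end{theorem}

\begin{proof}
Let $g\ge5$. Proposition \ref{large}, applied to $\psi$ or $\psi^{-1}$, and
Proposition \ref{small} show that every isomorphism $S(C)\to S(C')$ is induced
by an isomorphism $f:C\to C'$. This $f$ is unique, because every component of
$C$ occurs in some sheet. By Lemma \ref{tangent}, $\Phi$ is injective on
tangent spaces. So $\Phi$ is representable, unramified and universally
injective. It is also proper, hence a closed immersion. In characteristic zero
it induces a closed immersion of coarse spaces, whose image is the reduced
component $M_{g^{(2)}}$.

For $g=3$ and $g=4$, Examples \ref{ex3} and \ref{ex4} show that $\phi$ is not
finite. A surjective endomorphism of a projective variety is finite, so there
is no other isomorphism either.
\end{proof}

\end{document}
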